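# The Optimal Beta-Beta Achievability Bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** The beta-beta achievability bound of Yang, Collins, Durisi, Polyanskiy, and Poor guarantees a channel code whose size is twice a ratio of two Neyman–Pearson $\beta$ functions, each evaluated at one point. This paper determines the best guarantee that the two functions can provide. For every number of messages and on general alphabets, the optimal bound on the probability of correct decoding is a maximized difference of two $f$-divergences. Its optimality holds against all codes, not only random ones.

Two closed-form bounds are also derived. One replaces the supremum in the beta-beta bound by an integral. The other is within one bit of the optimum, up to rounding, for all $\beta$ functions and all error probabilities. For product distributions with nondegenerate likelihood ratios, both gain $\frac14\log n$ over the beta-beta bound at blocklength $n$. This gain is the largest possible, and its constant term is identified in the nonlattice case.

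**Index Terms.** Channel coding, achievability bound, hypothesis testing, $f$-divergence, finite-blocklength regime.

## I. Introduction

### A. Background

Mutual information is often hard to compute because the output distribution $P_Y$ is hard to describe. The golden formula
$$
I(X;Y)=D(P_{XY}\|P_XQ_Y)-D(P_Y\|Q_Y) \tag{1}
$$
lets one work with a convenient distribution $Q_Y$ and account for the substitution separately.

The same difficulty arises at finite blocklength. The dependence-testing (DT) bound [2] and the later bounds in [4]–[6] require the law of the information density, which involves $P_Y$. The random-coding union (RCU) bound and the exact random-coding formula [2], [7] require the law of a conditional pairwise error probability.

Consider a channel $P_{Y|X}$. An $(M,\epsilon)$ code has $M$ equiprobable messages and average error probability at most $\epsilon\in(0,1)$. Let $\beta_\alpha(P,Q)$ be the least probability of acceptance under $Q$ among randomized tests that accept with probability at least $\alpha$ under $P$. Complementing a converse of Polyanskiy and Verdú [3], Yang *et al.* [1, Th. 1] proved that for all $P_X$ and $Q_Y$ there is an $(M,\epsilon)$ code with
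$$
M\ge 2\sup_{0<\tau<\epsilon}\frac{\beta_\tau(P_Y,Q_Y)}{\beta_{1-\epsilon+\tau}(P_{XY},P_XQ_Y)}. \tag{2}
$$
This $\beta\beta$ bound separates the two terms as (1) does. In the applications in [1], the denominator is evaluated directly and the numerator is bounded below, for instance by data processing.

### B. The Optimal Form of the $\beta\beta$ Bound

Such estimates are usually available at every level of the two tests, but (2) uses only one level of each. We ask for the best bound that follows from the two functions in their entirety.

For a bounded continuous convex function $f$ on $[0,\infty)$, let $D_f(P\|Q)=\mathbb E_P[f(\mathrm dQ/\mathrm dP)]$. Define
$$
s_M(p)=\frac1M\sum_{m=0}^{M-1}(1-p)^m=\frac{1-(1-p)^M}{Mp},\qquad
f_M(u)=\max_{0\le p\le1}\{f(pu)-s_M(p)\}, \tag{3}
$$
with $s_M(0)=1$. We prove that some code with $M$ messages has success probability at least
$$
\sup_f\big\{D_f(P_{XY}\|P_XQ_Y)-D_{f_M}(P_Y\|Q_Y)\big\}. \tag{4}
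$$
This bound contains (2). Like (2), it needs only an upper bound on the joint $\beta$ function and a lower bound on the output $\beta$ function. Theorem 1 shows that no better bound follows from these data. Theorem 3 gives the corresponding optimum when the two functions are known exactly.

The proof uses two known devices. Barman and Fawzi [8] analyzed random coding through the level sets of the likelihood, and used random-subset channels to prove the sharpness of their comparison with the meta-converse. The uniformly distributed level used below also defines the functional information of channel simulation (see [9] and the references therein). Our observation is that revealing this level leaves the random-coding performance unchanged and can only decrease the joint $\beta$ function. This reduces the question to a linear program, whose dual is (4).

### C. Applications

The optimal bound is variational, so we also give explicit forms and quantify the improvement.

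- The supremum in (2) can be replaced by an integral: there is an $(M,\epsilon)$ code with
$$
M\ge\int_0^\epsilon\frac{\mathrm d\beta_\tau(P_Y,Q_Y)}{\beta_{1-\epsilon+\tau}(P_{XY},P_XQ_Y)} \tag{5}
$$
(Theorem 4).
- A closed-form expression determines the optimal guaranteed code size within a factor of two (Theorem 5).
- For product distributions whose two log-likelihood ratios have positive variance, the optimal code size and (5) both exceed (2) by a factor of exact order $n^{1/4}$ (Theorem 6).

### D. Notation

Logarithms are natural, alphabets are standard Borel, and $x_+=\max\{x,0\}$. We set $0/0=0$ and $x/0=\infty$ for $x>0$. The symbol $\mathrm dQ/\mathrm dP$ denotes the density of the part of $Q$ that is absolutely continuous with respect to $P$. The random variable $\xi$ is uniform on $(0,1)$. The standard normal distribution function and density are $\Phi$ and $\varphi$.

The *curve* of an integrable random variable $V\ge0$ is the integral of its quantile function over $[0,\alpha]$, as a function of $\alpha\in[0,1]$. By the Neyman–Pearson lemma, $\alpha\mapsto\beta_\alpha(P,Q)$ is the curve of $\mathrm dQ/\mathrm dP$ under $P$.

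A *$\beta$-curve* is a continuous convex function $B:[0,1]\to[0,1]$ with $B(0)=0$. It is the curve of $B'(\xi)$, where $B'$ is the left derivative. We write $D_f[B]=\mathbb E f(B'(\xi))$, so that $D_f(P\|Q)=D_f[\beta_\cdot(P,Q)]$. Finally, $\mathcal F$ is the cone of bounded continuous convex functions on $[0,\infty)$. All of its members are nonincreasing.

## II. The Optimal $\beta\beta$ Achievability Bound

Fix two $\beta$-curves $B$ and $K$. We say that a *system* $(P_X,P_{Y|X},Q_Y)$ *meets* $(B,K)$ if
$$
\beta_\alpha(P_{XY},P_XQ_Y)\le B(\alpha),\qquad \beta_\tau(P_Y,Q_Y)\ge K(\tau)\qquad\text{for all }\alpha,\tau\in[0,1]. \tag{6}
$$
Let $S_M$ be the infimum, over all such systems, of the best success probability with $M$ messages. Let $M^\star$ be the supremum of the integers $M$ for which every such system has an $(M,\epsilon)$ code. These are the strongest conclusions that can be drawn from (6).

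Call a pair of random variables $(U,\Pi)\in[0,\infty)\times[0,1]$ *admissible* if the curve of $U$ is $K$ and the curve of $U\Pi$ is at most $B$.

**Theorem 1 (optimal $\beta\beta$ bound).** *For all $\beta$-curves $B,K$ and every $M\ge1$,*
$$
S_M=\sup_{f\in\mathcal F}\big\{D_f[B]-D_{f_M}[K]\big\}
=\min_{(U,\Pi)\ \mathrm{admissible}}\mathbb E\,s_M(\Pi). \tag{7}
$$
*Every system that meets $(B,K)$ has a code with $M$ messages and success probability at least $S_M$. In particular, $M^\star=\sup\{M:S_M\ge1-\epsilon\}$.*

We use the following form of the classical majorization criterion.

**Lemma 2.** *Let $V_1,V_2\ge0$ have curves $B_1,B_2$. The following are equivalent:*

1. *$B_1\le B_2$;*
2. *$\mathbb E(1-\gamma V_1)_+\ge\mathbb E(1-\gamma V_2)_+$ for all $\gamma>0$;*
3. *$\mathbb Ef(V_1)\ge\mathbb Ef(V_2)$ for all $f\in\mathcal F$.*

*Proof.* The first two statements are equivalent by the identities
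$$
\mathbb E(1-\gamma V_j)_+=\max_\alpha\{\alpha-\gamma B_j(\alpha)\},\qquad
B_j(\alpha)=\sup_{\gamma>0}\frac{\alpha-\mathbb E(1-\gamma V_j)_+}{\gamma}. \tag{8}
$$
The last two are equivalent because $f(v)=f(\infty)+\int_{(0,\infty)}(t-v)_+f''(\mathrm dt)$ for $f\in\mathcal F$. ∎

*Proof of Theorem 1.* We show that the supremum in (7) is achievable, that it equals the minimum, and that no larger value can be guaranteed.

*1) Achievability.* Fix a system that meets $(B,K)$. Let $(X,Y)\sim P_{XY}$ and
$$
U=\frac{\mathrm dQ_Y}{\mathrm dP_Y}(Y),\qquad V=\frac{\mathrm d(P_XQ_Y)}{\mathrm dP_{XY}}(X,Y). \tag{9}
$$
The Lebesgue decomposition gives a function $\ell(x,y)\in[0,\infty]$, finite $P_XP_Y$-almost everywhere, that is the density of $P_{XY}$ with respect to $P_XP_Y$ on $\{\ell<\infty\}$. Thus $i=\log\ell$ is the information density, and $V=U/\ell(X,Y)$. Put
$$
a=P_{XY}[\ell=\infty],\qquad \pi_y(t)=P_X[\ell(X,y)>t].
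$$
Then $\int_0^\infty\pi_Y(t)\,\mathrm dt\le1$ almost surely.

Draw a level $L=\xi\,\ell(X,Y)$, with $\xi$ independent of $(X,Y)$. Set $\Pi=\pi_Y(L)$, with $\Pi=0$ if $L=\infty$. On $\{L<\infty\}$, the pair $(Y,L)$ has law $P_Y(\mathrm dy)\,\pi_y(t)\,\mathrm dt$.

Draw codewords $C_1,\dots,C_M$ independently from $P_X$ and decode by maximizing $\ell(C_m,y)$. A transmitted codeword with $\ell=\infty$ is almost surely decoded correctly. Hence, with $\bar Y\sim P_Y$ independent of the codebook, the average success probability is
$$
a+\frac1M\mathbb E\max_m\ell(C_m,\bar Y)
=a+\frac1M\mathbb E\int_0^\infty\big[1-(1-\pi_Y(t))^M\big]\mathrm dt
=\mathbb E\,s_M(\Pi). \tag{10}
$$

We next compare $U\Pi$ with $V$. Fix $\gamma>0$ and write $b=\gamma U$ and $\pi=\pi_Y$. Since $\pi$ is nonincreasing and has integral at most one,
$$
\begin{aligned}
\int_0^\infty\pi(t)(1-b\pi(t))_+\mathrm dt
&\ge\int_0^\infty\min\{\pi(t),\pi(b)\}\,(1-b\pi(t))\,\mathrm dt\\
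&\ge b\pi(b)+\int_b^\infty\pi(t)\,\mathrm dt-b\pi(b)\int_0^\infty\pi(t)\,\mathrm dt\\
&\ge\int_b^\infty\pi(t)\,\mathrm dt .
\end{aligned}
$$
Take expectations and add $a$ to both sides. The left side becomes $\mathbb E(1-\gamma U\Pi)_+$. The right side becomes $a+\mathbb E_{P_XP_Y}(\ell-\gamma U)_+=\mathbb E(1-\gamma V)_+$. By Lemma 2, $\mathbb Ef(U\Pi)\ge\mathbb Ef(V)$ for all $f\in\mathcal F$.

The function $f_M$ is bounded and continuous, and it is a maximum of convex functions, so $f_M\in\mathcal F$. Using (3), then the last inequality, and then (6) with Lemma 2, we obtain
$$
\mathbb E\,s_M(\Pi)\ge\mathbb Ef(U\Pi)-\mathbb Ef_M(U)\ge\mathbb Ef(V)-\mathbb Ef_M(U)\ge D_f[B]-D_{f_M}[K].
$$
Some codebook is at least as good as the average (10), which does not depend on $f$.

*2) Duality.* Let $\mathcal P$ be the set of laws of pairs $(U,\Pi)\in[0,\infty)\times[0,1]$ in which $U$ is distributed as $K'(\xi)$. This set is convex and weakly compact. On $\mathcal P\times\mathcal F$, the function
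$$
\mathbb E\big[s_M(\Pi)-f(U\Pi)\big]+D_f[B] \tag{11}
$$
is affine and continuous in each argument. By the minimax theorem [10], the minimum over $\mathcal P$ and the supremum over $\mathcal F$ may be interchanged.

For fixed $f$, the minimum of (11) is $D_f[B]-D_{f_M}[K]$. It is attained by taking $\Pi$ to be the largest maximizer in (3), which is a Borel function of $U$. For a fixed law, Lemma 2 shows that the supremum of (11) over the cone $\mathcal F$ is $\mathbb Es_M(\Pi)$ if the pair is admissible, and $+\infty$ otherwise. The choice $\Pi=0$ is admissible. This proves the second equality in (7).

*3) Optimality.* Fix an admissible pair and an integer $k>M$. Let the input alphabet consist of $k$ disjoint circles of length $1/k$, with $P_X$ uniform.

For $p\in(0,1]$, let $\mu_p$ be the law of a random set $D$ of total length $p$, formed as follows. Choose $\lfloor kp\rfloor$ whole circles uniformly at random. If $kp$ is not an integer, add a uniformly placed arc on one further uniformly chosen circle. Each input lies in $D$ with probability $p$.

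On input $x$, the channel draws $(U,\Pi)$ independently of $x$ and outputs $Y=(U,\Pi,D)$. Here $D$ has law $\mu_\Pi$ conditioned on $x\in D$ if $\Pi>0$, and $D=\{x\}$ if $\Pi=0$. Then $\ell(x,Y)=1\{x\in D\}/\Pi$. Let $Q_Y$ have density $U$ with respect to $P_Y$, and put its remaining mass $1-K(1)$ on an unused output. We have $V=U\Pi$, so this system meets $(B,K)$.

Any codebook lies in at most $M$ circles. Given $\Pi=p>0$, its success probability under any decoder is therefore at most
$$
\frac{\mu_p[D\text{ contains a codeword}]}{Mp}
\le\frac1{Mp}\left[1-\binom{k-M}{\lceil kp\rceil}\Big/\binom{k}{\lceil kp\rceil}\right]. \tag{12}
$$
The right side does not depend on the code and tends to $s_M(p)$ as $k\to\infty$. The conditional success probability is also always at most $1=s_M(0)$. Dominated convergence gives $S_M\le\mathbb Es_M(\Pi)$. ∎

One-sided information as in (6) is what applications usually provide. The same method also settles the case of equality. For $r,p\in[0,1]$, put $q=r+(1-r)p$. Let $\nu_{r,p}$ have mass $q$ at $p/q$ and mass $1-q$ at $1/(1-r)$, omitting atoms of zero mass.

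**Theorem 3.** *Suppose that some system satisfies (6) with equality throughout. The infimum over such systems of the best success probability with $M$ messages is $\sup_f\{D_f[B]-D_{\tilde f_M}[K]\}$. Here $f$ ranges over all bounded continuous functions on $[0,\infty)$, and*
$$
\tilde f_M(u)=\max_{r,p\in[0,1]}\left\{\int f(ut)\,\nu_{r,p}(\mathrm dt)-r\,s_M(p)-\frac{1-r}M\right\}.
$$

*Proof.* See Appendix A. ∎

## III. Relation to Existing Achievability Bounds

*1) The $\beta\beta$ bound [1].* Take $f(v)=(1-\gamma(M-1)v/2)_+$. We have $s_M(p)\ge(1-(M-1)p/2)_+$, and $(1-xt)_+\le(1-x)_++(1-t)_+$ for $x,t\ge0$. Hence $f_M(u)\le(1-\gamma u)_+$.

If $K(\tau)>0$, choose $\gamma=1/K'(\tau)$. Then (7) and (8) give
$$
S_M\ge1-\epsilon+\gamma\Big[K(\tau)-\frac{M-1}2B(1-\epsilon+\tau)\Big].
$$
It follows that
$$
M^\star\ge2W,\qquad W=\sup_{0<\tau<\epsilon}\frac{K(\tau)}{B(1-\epsilon+\tau)}, \tag{13}
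$$
which is (2). Thus (2) comes from restricting $f$ to functions with a single kink and replacing $s_M$ by its tangent at zero.

*2) Bounds based on the information density.* Suppose that $K(\tau)=\kappa\tau$ with $0<\kappa\le1$. This covers $Q_Y=P_Y$ and the bounded changes of measure in [1, Sec. III]. Let $V=B'(\xi)$. The function $f(v)=s_M(\min\{1,v/\kappa\})$ belongs to $\mathcal F$ and has $f_M(\kappa)=0$. The pair $(\kappa,\min\{1,V/\kappa\})$ is admissible. The two give the same value in (7), so
$$
S_M=\mathbb E\,s_M(\min\{1,V/\kappa\}). \tag{14}
$$
For $Q_Y=P_Y$, the optimal bound is therefore
$$
\mathbb E\,s_M\big(\min\{1,e^{-i(X;Y)}\}\big). \tag{15}
$$
The closest earlier result is the Poisson-matching bound of Li and Anantharam [4, Th. 1], which has $(1-p)^{(M+1)/2}$ in place of $s_M(p)$. We have
$$
s_M(p)\ge\max\Big\{(1-p)^{(M-1)/2},\ \frac1{1+(M-1)p},\ \frac1M\sum_{m=0}^{M-1}(1-mp)_+\Big\}.
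$$
The first comparison is the arithmetic–geometric mean inequality. The second is Jensen's inequality applied to $s_M(p)=\mathbb E[1/(1+\mathrm{Bin}(M-1,p))]$, and the third is Bernoulli's inequality. Hence (15) implies the bound of [4], the bound of Yassaee, Aref, and Gohari [5], and the DT bound.

*3) The RCU bound and the exact formula [2], [7].* These use information that the two $\beta$ functions do not contain, and they can be tighter than (4). Theorem 1 shows that this gap cannot be closed from (6).

Indeed, let $B,K$ be the $\beta$ functions of a given system. Since $V=Ue^{-i}$, the pair $(U,\min\{1,e^{-i}\})$ is admissible. So for every $Q_Y$, the value $S_M$ is at most (15), which is at most $1/M+\mathbb P[i(X;Y)-\log\xi>\log M]$. Suppose that $i$ is a sum of $n$ i.i.d. terms with mean $I$, variance $\sigma^2>0$, and finite third absolute moment. The Berry–Esseen theorem then gives
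$$
\log M^\star\le nI+\sqrt n\,\sigma\,\Phi^{-1}(\epsilon)+O(1).
$$
No choice of $Q_{Y^n}$ recovers the term $\frac12\log n$ that the RCU bound yields on nonsingular channels [11, Sec. 3.4.5].

## IV. Closed-Form Bounds

### A. An Integral in Place of the Supremum

The next bound gives each message its own test, at a level that compensates for the outputs already claimed by earlier messages. The idea is in the spirit of Feinstein's construction [12]. Message-dependent thresholds were used to refine the DT bound in [6].

**Theorem 4.** *For all $\beta$-curves $B,K$ and every $\epsilon\in(0,1)$,*
$$
M^\star\ge J,\qquad J=\int_0^\epsilon\frac{K'(\tau)}{B(1-\epsilon+\tau)}\,\mathrm d\tau. \tag{16}
$$

*Proof.* We may assume that $K(\epsilon)>0$. For $0\le q<K(\epsilon)$, let
$$
G(q)=\max\{\tau:K(\tau)\le q\},\qquad b(q)=B(1-\epsilon+G(q)).
$$
The function $b$ is nondecreasing, and $J=\int_0^{K(\epsilon)}\mathrm dq/b(q)$. By (6), a test that accepts with probability at most $q$ under $Q_Y$ accepts with probability at most $G(q)$ under $P_Y$.

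Set $q_1=0$ and $q_{m+1}=q_m+b(q_m)$ as long as $q_m<K(\epsilon)$. Each interval $[q_m,q_{m+1})$ contributes at most one to $J$. The number of indices with $q_m<K(\epsilon)$, possibly infinite, is therefore at least $J$. It suffices to construct an $(M,\epsilon)$ code whenever $q_M<K(\epsilon)$.

Choose a test $Z_m(x,y)$ that accepts with probability at least $1-\epsilon+G(q_m)$ under $P_{XY}$ and at most $b(q_m)$ under $P_XQ_Y$. Draw independent codewords from $P_X$, and decode to the first $m$ for which $Z_m(C_m,y)$ accepts.

When message $m$ is sent, its own test fails with probability at most $\epsilon-G(q_m)$. The output has law $P_Y$ and is independent of the earlier codewords. The event that an earlier test accepts is thus a randomized test of $Y$. Its probability under $Q_Y$ is at most $\sum_{j<m}b(q_j)=q_m$, so its probability under $P_Y$ is at most $G(q_m)$.

The average error probability is at most $\epsilon$. Fixing the codebook and the randomness of the tests completes the proof. ∎

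### B. A Formula Within One Bit of the Optimum

Let $\theta(\tau)=\int_0^\tau\sqrt{K'(t)}\,\mathrm dt$. For $\delta\in(0,1]$, let $C_\delta$ be the greatest continuous convex function on $[0,\theta(\delta)]$ such that
$$
C_\delta(0)=0,\qquad C_\delta(\theta(\tau))\le B(1-\delta+\tau)\quad(0\le\tau\le\delta). \tag{17}
$$
Define
$$
\Lambda(\delta)=\int_0^{\theta(\delta)}\frac{\mathrm dt}{C_\delta'(t)},\qquad
N=\inf_{\epsilon<\delta\le1}\frac{\delta+\Lambda(\delta)}{\delta-\epsilon}. \tag{18}
$$
Each value of $\Lambda$ requires one planar convex hull and one integral.

**Theorem 5.** *For all $\beta$-curves $B,K$ and every $\epsilon\in(0,1)$,*
$$
\lfloor N/2\rfloor\le M^\star\le N. \tag{19}
$$

*Proof.* We first show that
$$
\Lambda(\delta)=\min\left\{\int_0^\delta\frac{K'(\tau)}{v(\tau)}\mathrm d\tau:\ v\ge0,\ \int_0^\tau v\le B(1-\delta+\tau)\text{ for all }\tau\le\delta\right\}. \tag{20}
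$$
Both sides vanish if $\theta(\delta)=0$. Otherwise, $v(\tau)=C_\delta'(\theta(\tau))\sqrt{K'(\tau)}$ is feasible and has value $\Lambda(\delta)$.

Given any feasible $v$, define $\omega(\theta(\tau))=v(\tau)/\sqrt{K'(\tau)}$ where $K'(\tau)>0$. Then $\int K'/v=\int1/\omega$. The primitive of the increasing rearrangement of $\omega$ is convex and satisfies (17), so it is at most $C_\delta$. Apply Lemma 2 on the rescaled interval with $f(x)=1/(x+\eta)$, and let $\eta\downarrow0$. This gives $\int1/\omega\ge\Lambda(\delta)$ and proves (20).

*Upper bound.* Fix $\delta>\epsilon$ with $\Lambda(\delta)<\infty$, and let $v$ attain (20). Put $U=K'(\xi)$. Let $\Pi=0$ if $\xi>\delta$. If $\xi\le\delta$, let $\Pi=\min\{1,v(\xi)/U\}$, with $\Pi=1$ when $U=0$.

Since $U\Pi\le v(\xi)1\{\xi\le\delta\}$, the pair is admissible. Using $s_M(p)\le1/(Mp)$, and $1/\Pi\le1+U/v(\xi)$ on $\{\xi\le\delta\}$, we get
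$$
S_M\le1-\delta+\frac{\delta+\Lambda(\delta)}M.
$$
For $M>N$, the right side is less than $1-\epsilon$ for some $\delta$.

*Lower bound.* For $p>0$ and $r=\min\{1,Mp\}$,
$$
s_M(p)\ge\frac1M\sum_{m=0}^{M-1}(1-mp)_+\ge1-r+\frac r{2M}\Big(1+\frac rp\Big). \tag{21}
$$
The second inequality is an equality if $Mp\le1$. If $Mp>1$, the trapezoidal rule for convex functions shows that the sum is at least $\frac12+\int_0^\infty(1-xp)_+\mathrm dx=\frac12+\frac1{2p}$.

Let $(U,\Pi)$ attain the minimum in (7), and put $R=\min\{1,M\Pi\}$. Let $\mathcal E$ be an event with conditional probability $R$ given $(U,\Pi)$, and let $\delta=\mathbb P[\mathcal E]$. Define $\tilde V=U\Pi/R$ on $\mathcal E$ and $\tilde V=0$ elsewhere. Then $\mathbb E[\tilde V\mid U,\Pi]=U\Pi$. By Jensen's inequality and Lemma 2, the curve of $\tilde V$ is at most $B$. By (21),
$$
S_M\ge1-\delta+\frac{\delta+\mathbb E[(U/\tilde V)1_{\mathcal E}]}{2M}. \tag{22}
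$$

If $\delta\le\epsilon$, this already gives $S_M\ge1-\epsilon$. Otherwise, let $u$ and $v$ be the increasing rearrangements on $(0,\delta)$ of the restrictions of $U$ and $\tilde V$ to $\mathcal E$. Then $u\ge K'$ almost everywhere. Also $v$ is feasible in (20), because $\int_0^\tau v$ is the curve of $\tilde V$ at $1-\delta+\tau$.

The integral of a product is smallest when its factors are oppositely ordered. Applying this to $U$ and $1/(\tilde V+\eta)$ and letting $\eta\downarrow0$ gives
$$
\mathbb E[(U/\tilde V)1_{\mathcal E}]\ge\int_0^\delta u/v\ge\Lambda(\delta).
$$
If $2M\le N$, the fraction in (22) is therefore at least $\delta-\epsilon$, and again $S_M\ge1-\epsilon$. ∎

*Remark 1.* Up to rounding, the lower bound in (19) always contains (2). Let $d=\delta-\epsilon$ and suppose that $\Lambda(\delta)<\infty$. The Cauchy–Schwarz inequality in (20) gives, for $0<\tau<\epsilon$,
$$
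\Lambda(\delta)B(1-\epsilon+\tau)\ge\theta(\tau+d)^2\ge\big(\theta(\tau)+d\sqrt{K'(\tau)}\big)^2\ge4d\,\theta(\tau)\sqrt{K'(\tau)}\ge4dK(\tau).
$$
Hence $N/2\ge2W$.

*Remark 2.* Neither constant in (19) can be improved. For $K(\tau)=\tau$ and $B(\alpha)=p\alpha$, we have $S_M=s_M(p)$ and $\Lambda(\delta)=\delta^2/p$. As $p\to0$, $pM^\star$ tends to the root $t$ of $(1-e^{-t})/t=1-\epsilon$. Meanwhile $pN$ tends to $4\epsilon$ for $\epsilon\le\frac12$ and to $1/(1-\epsilon)$ for $\epsilon\ge\frac12$. The limiting value of $M^\star/N$ tends to $\frac12$ as $\epsilon\to0$ and to $1$ as $\epsilon\to1$.

## V. Application to Memoryless Channels

Fix a single-letter system with $I=I(X;Y)>0$. With $U,V$ as in (9), assume that $\log V$ and $\log U$ have finite third absolute moments and positive variances $\sigma_1^2$ and $\sigma_2^2$, respectively. Let $B$ and $K$ be the $\beta$ functions of the $n$-fold product system, and define
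$$
\psi(\tau)=\sigma_1\Phi^{-1}(\epsilon-\tau)+\sigma_2\Phi^{-1}(\tau),\qquad0<\tau<\epsilon.
$$

**Theorem 6.** *For every $\epsilon\in(0,1)$, the function $\psi$ has a unique maximizer $\tau^*$, and as $n\to\infty$,*
$$
\log(2W)=nI+\sqrt n\,\psi(\tau^*)+O(1), \tag{23}
$$
$$
\log M^\star=nI+\sqrt n\,\psi(\tau^*)+\tfrac14\log n+O(1). \tag{24}
$$
*The expansion (24) also holds for $\log J$ and $\log N$.*

*Put $x_1=\Phi^{-1}(\epsilon-\tau^*)$, $x_2=\Phi^{-1}(\tau^*)$, and $c=-x_1/\sigma_1-x_2/\sigma_2$. Then $c>0$. If $\log U$ and $\log V$ are nonlattice, then*
$$
M^\star\sim N\sim eJ\sim e\sqrt{2\pi/c}\;n^{1/4}\,W. \tag{25}
$$

*Proof.* See Appendix B. ∎

The exponent $\frac14$ has a simple explanation. The ratio in (2) stays within a constant factor of its maximum on an interval of $\tau$ of length of order $n^{-1/4}$. Its numerator doubles over intervals of length of order $n^{-1/2}$. About $n^{1/4}$ different tests thus contribute comparable numbers of codewords, and (2) keeps only one of them.

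Theorem 6 describes what can be certified through a fixed $Q_Y\ne P_Y$. The coefficient $\psi(\tau^*)$ includes the cost of that change of measure, and is not the dispersion term of the channel.

## VI. Concluding Remarks

We have determined the best achievability bound, under the average error criterion, that follows from the two $\beta$ functions in [1]. It has the form of the golden formula, with relative entropy replaced by a pair of $f$-divergences. The worst channels are mixtures of channels that output a random set containing the input.

The bounds in Theorems 1, 4, and 5 need only the estimates (6), and their codewords are drawn from $P_X$. They therefore apply to cost-constrained problems in which the output $\beta$ function is bounded by data processing, including the fading channels studied in [1]. Any further improvement must use information about the channel beyond these estimates.

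## Appendix A: Proof of Theorem 3

For a law $\nu$ on $[0,\infty)$ with mean at most one, define
$$
\pi_\nu(t)=\int z\,1\{zt<1\}\,\nu(\mathrm dz),\qquad
\Psi(\nu)=\nu\{0\}+\frac1M\int_0^\infty\big[1-(1-\pi_\nu(t))^M\big]\mathrm dt.
$$
The integrand is a concave function of $\pi_\nu(t)$, so $\Psi$ of a mixture is at least the corresponding average of $\Psi$. Direct evaluation gives
$$
\Psi(\nu_{r,p})=r\,s_M(p)+\frac{1-r}M.
$$
Indeed, for $p>0$ the function $\pi_{\nu_{r,p}}$ equals $1$ on an interval of length $1-r$, then equals $p$ on an interval of length $r/p$, and then vanishes. For $p=0$, the atom at zero supplies the term $r$.

The family $\{\nu_{r,p}\}$ contains all point masses in $[0,1]$ and all two-point laws with mean one. Every $\nu$ with mean at most one is a mixture of these. To see this, remove a fraction of the restriction of $\nu$ to $[0,1)$ so that $z-1$ has integral zero under the remainder. Then use the fact that every law with mean one is a mixture of mean-one laws with at most two atoms [13, Ch. 14]. Consequently,
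$$
\Psi(\nu)\ge\int f(uz)\,\nu(\mathrm dz)-\tilde f_M(u)\qquad\text{for all }u\ge0.
$$
Apply this with $u=U$ and with $\nu$ the conditional law of $1/\ell(X,Y)$ given $Y$. The expectation of the left side is the random-coding success probability (10). The expectation of the right side is $D_f[B]-D_{\tilde f_M}[K]$. This proves achievability, and also shows that the supremum in the theorem is at most one.

For optimality, repeat Step 2 of the proof of Theorem 1 with triples $(U,R,\Pi)$, all bounded continuous $f$, and the function
$$
\mathbb E\Big[R\,s_M(\Pi)+\frac{1-R}M-\int f(Uz)\,\nu_{R,\Pi}(\mathrm dz)\Big]+D_f[B].
$$
The integrand is bounded and continuous. Since the minimax value is finite, a minimizing triple has the following property: if $T$ has conditional law $\nu_{R,\Pi}$, then $UT$ is distributed as $B'(\xi)$. The value is $\mathbb E[R\,s_M(\Pi)+(1-R)/M]$.

Modify the channel of Step 3 so that it also draws and outputs $R$. With probability $1-R$, and without telling the receiver, it first replaces its input by a fresh sample from $P_X$. Then
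$$
\ell(x,Y)=R\,1\{x\in D\}/\Pi+1-R.
$$
The conditional law of $1/\ell(X,Y)$ is $\nu_{R,\Pi}$, so (6) holds with equality. When the input is replaced, any code succeeds with probability at most $1/M$. Otherwise (12) applies. Letting $k\to\infty$ completes the proof. ∎

## Appendix B: Proof of Theorem 6

In this appendix, $U$ and $V$ are the likelihood ratios (9) of the $n$-fold system. We write $a_n\simeq b_n$ if $a_n/b_n$ is bounded away from zero and infinity and, in the nonlattice case, tends to one.

### A. The maximizer

The function $\psi$ tends to $-\infty$ at both ends of $(0,\epsilon)$. At any critical point, with $x_1,x_2,c$ defined as in the theorem,
$$
k:=\frac{\sigma_1}{\varphi(x_1)}=\frac{\sigma_2}{\varphi(x_2)},\qquad
\psi''=-k^2c=k\Big[\frac{x_1}{\varphi(x_1)}+\frac{x_2}{\varphi(x_2)}\Big].
$$
Since $\Phi(x_1)+\Phi(x_2)=\epsilon<1$, we have $x_1<-x_2$. The function $x/\varphi(x)$ is odd and increasing, so $\psi''<0$. Every critical point is thus a strict local maximum. Hence there is only one, and $c>0$. Put $w=n^{1/4}/\sqrt c$.

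### B. Evaluation of $W$, $J$, and $N$

The distribution function of a standardized i.i.d. sum with finite third absolute moment is $\Phi(x)+O(n^{-1/2})$, uniformly in $x$. In the nonlattice case it is
$$
\Phi(x)+\frac{\lambda(1-x^2)\varphi(x)}{6\sqrt n}+o(n^{-1/2}), \tag{26}
$$
again uniformly, where $\lambda$ is the skewness of one term [14, Secs. XVI.4–5].

Since $K'$ is the quantile function of $U$, it follows that, uniformly on compact subsets of $(0,1)$,
$$
K'(t)\simeq\exp\{\mathbb E\log U+\sqrt n\,\sigma_2\Phi^{-1}(t)+r_2(t)\},\qquad
K(t)\simeq\frac{\varphi(\Phi^{-1}(t))}{\sigma_2\sqrt n}K'(t). \tag{27}
$$
Here $r_2$ is a fixed smooth function. The second relation follows by integrating the first over $[t/2,t]$, since the remaining integral is at most $K'(t/2)$. The same relations hold for $B$, with $V$, $\sigma_1$, and another smooth function $r_1$.

On compact subsets of $(0,\epsilon)$ we therefore have, for a fixed smooth function $r$,
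$$
\frac{K'(\tau)}{B'(1-\epsilon+\tau)}\simeq\exp\{nI+\sqrt n\,\psi(\tau)+r(\tau)\}. \tag{28}
$$
Let $\rho$ be the left side of (28) at $\tau^*$.

The ranges $\tau\le\eta$ and $\tau\ge\epsilon-\eta$ are negligible in the supremum and the integrals below. On each range, bound the numerator by its value at the right end and the denominator by its value at the left end. The resulting coefficients of $\sqrt n$ in the exponent are $\sigma_2\Phi^{-1}(\eta)+\sigma_1\Phi^{-1}(\epsilon)$ and $\sigma_2\Phi^{-1}(\epsilon)+\sigma_1\Phi^{-1}(\eta)$. Both are less than $\psi(\tau^*)$ for small $\eta$.

Now (27), (28), and Laplace's method give
$$
W\simeq\rho,\qquad J\simeq k\sqrt n\,\rho\sqrt{\frac{2\pi}{\sqrt n\,k^2c}}=\sqrt{2\pi}\,w\rho. \tag{29}
$$

To bound $N$, take $\delta=\epsilon+1/(k\sqrt n)$ and $v(\tau)=B'(1-\delta+\tau)$, which is feasible in (20). At $\tau=\tau^*+o(1)$ we have $v(\tau)\simeq e^{-1}B'(1-\epsilon+\tau)$. The same computation gives $\int_0^\delta K'/v\simeq eJ/(k\sqrt n)$. Since $I>0$, Theorems 4 and 5 yield
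$$
J\le M^\star\le N\le k\sqrt n\Big(1+\int_0^\delta K'/v\Big)\simeq eJ. \tag{30}
$$
This proves (23), (24), and the expansions of $\log J$ and $\log N$. For (25), it remains to show that $M^\star\ge(1-o(1))\,e\sqrt{2\pi}\,w\rho$ in the nonlattice case.

### C. The constant in the nonlattice case

Let $u_0=\log K'(\tau^*)$ and $v_0=\log B'(1-\epsilon+\tau^*)$, so that $\rho=e^{u_0-v_0}$. Taylor expansion of (26) gives, uniformly for $|z|\le2w\log n$,
$$
\begin{aligned}
\mathbb P[\log U\le u_0+z]&=\tau^*+\frac1{k\sqrt n}\Big(z-\frac{x_2z^2}{2\sigma_2\sqrt n}+o(1)\Big),\\
\mathbb P[\log V\le v_0+z]&=1-\epsilon+\tau^*+\frac1{k\sqrt n}\Big(z+\frac{x_1z^2}{2\sigma_1\sqrt n}+o(1)\Big).
\end{aligned} \tag{31}
$$

Let $M=\rho e^\Delta$ be an integer with $\Delta=O(\log n)$. Put $H(z)=1-\Phi(z/w)$ and $h=-H'$, and take
$$
f(v)=H(\log(Mv)-u_0).
$$
This function is convex where $\log(Mv)-u_0\ge-w^2$. Replacing it by its tangent line to the left of that region produces a member of $\mathcal F$, and changes $f$ and $f_M$ uniformly by $o(1/n)$. Theorem 1 thus gives
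$$
S_M\ge\mathbb Ef(V)-\mathbb Ef_M(U)-o(1/n). \tag{32}
$$

To bound $f_M$, let $g(t)=(1-e^{-t})/t$, so that $s_M(p)\ge g(Mp)$. Then
$$
f_M(e^{u_0+z})\le\sup_sA(s),\qquad A(s)=H(z+s)-g(e^s).
$$
Note that $A(\log n)\ge-1/n$. For large $n$, and uniformly in $z$, we treat four ranges of $s$.

- If $s\ge\log n$, then $A(s)\le H(z+\log n)\le A(\log n)+1/n$.
- If $s\le-\log n$, then $A(s)\le1-g(1/n)\le A(\log n)+2/n$.
- If $-\log n\le s\le\log\log n$, then $A(s)-A(\log n)\le2(\log n)/w+1/n-g(\log n)<0$.
- If $\log\log n\le s\le\log n$, then $g(e^s)\ge e^{-s}-1/n$. Here we expand $H(z+s)$ to first order and use $-hs-e^{-s}\le h(\log h-1)$.

With $\chi=h(\log h-1)$, these estimates give
$$
f_M(e^{u_0+z})\le H(z)+\chi(z)+O\Big(\frac{\log^2n}{w^2}\Big)1\{|z|\le w\log n\}+O(1/n). \tag{33}
$$
For $|z|>w\log n$, the Taylor remainder is absorbed in the last term by the Gaussian decay of $h'$.

We now take expectations with $z=\log U-u_0$. By (31), the two error terms in (33) contribute $o(n^{-1/2})$.

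The function $\chi$ has total variation $O((\log w)/w)$ and is $o(1/n)$ for $|z|\ge w\log n$. For $|z|\le w\log n$, the distribution function of $\log U-u_0$ differs by $O((\log^2n)/\sqrt n)$ from an affine function of slope $1/(k\sqrt n)$. Integration by parts therefore gives
$$
k\sqrt n\,\mathbb E\chi(\log U-u_0)=\int\chi+o(1)=-1-\log(w\sqrt{2\pi e})+o(1).
$$

Finally, let $Z$ be an independent standard normal variable. By (31) and $w^2=\sqrt n/c$,
$$
\begin{aligned}
\mathbb EH(\log U-u_0)&=\mathbb P[\log U\le u_0+wZ]=\tau^*+\frac1{k\sqrt n}\Big(-\frac{x_2}{2c\sigma_2}+o(1)\Big),\\
\mathbb Ef(V)&=\mathbb P[\log V\le v_0-\Delta+wZ]=1-\epsilon+\tau^*+\frac1{k\sqrt n}\Big(-\Delta+\frac{x_1}{2c\sigma_1}+o(1)\Big).
\end{aligned}
$$
Substituting in (32) and using $x_1/\sigma_1+x_2/\sigma_2=-c$, we obtain
$$
k\sqrt n\,(S_M-1+\epsilon)\ge\log(e\sqrt{2\pi}\,w)-\Delta+o(1).
$$
For every fixed $\eta\in(0,1)$, the choice $M=\lfloor(1-\eta)e\sqrt{2\pi}\,w\rho\rfloor$ makes the right side positive for all large $n$. Together with (29) and (30), this proves (25). ∎
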